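# The signature bound for the splitting number, by monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cimasoni, Conway and Zacharova bounded the splitting number of a colored link in terms of its multivariable signature and nullity. We give a simpler proof of their inequality at full strength. The only fact it needs about enlarging a Hermitian form is that a definite subspace stays definite.

## 1. The theorem, earlier proofs, and what is new

A *colored link* is an oriented link in $S^3$ partitioned into sublinks, $L=L_1\cup\dots\cup L_\mu$. Call a crossing change *mixed* if its two strands have different colors. The *splitting number* $\operatorname{sp}(L)$ is the least number of mixed crossing changes that turn $L$ into the split union $L_1\sqcup\dots\sqcup L_\mu$.

**Theorem** ([CCZ, Theorem 3.1]). *For every colored link $L$ and every $\omega\in(S^1\setminus\{1\})^\mu$,*
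$$
\Big|\sigma_L(\omega)-\sum_{i}\sigma_{L_i}(\omega_i)\Big|+\Big|\mu-1-\eta_L(\omega)+\sum_{i}\eta_{L_i}(\omega_i)\Big|\le \operatorname{sp}(L).
$$

**Earlier proofs.** The simplest proof I know is the original one; I have not been able to search the literature. It has three ingredients.

1. A mixed crossing change adds a clasp to a suitable C-complex. This is shown by a figure.
2. Bordering a Hermitian matrix by a row and a column gives $|\Delta\sigma|+|\Delta\eta|=1$. This is left to the reader, and follows from eigenvalue interlacing or a case analysis of the border.
3. There are formulas for $\sigma$ and $\eta$ of a split union. These are quoted from [CF].

A four-dimensional proof is sketched in [CCZ, Remark 3.3]. It uses the genus bound of [CF], later extended in [CNT]. That route needs more machinery and excludes some values of $\omega$.

**What is new.** We keep ingredient 1 and reorganize the rest around the integer
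$$\text{(total Betti number of a C-complex)}-2\,\text{(positive or negative index of its form)}.$$
It visibly goes up by at most one when a clasp is added. Since a crossing change can be undone by another, this one-sided estimate is enough, and ingredient 2 disappears. The same integer is additive on split unions of surfaces, which replaces ingredient 3 and explains the term $\mu-1$.

The original proof is already short, and I claim a simplification of it, not a new geometric idea. The combinations $\eta\pm\sigma$ that appear below are also familiar from inequalities of Murasugi–Tristram type.

Section 3 is the proof. Section 4 supplies the details of ingredient 1, which both proofs need. The appendix reconciles two conventions for the definition.

## 2. Definitions

A *Seifert surface* is a compact oriented embedded surface without closed components. A *C-complex* for $L$ is a union $S=S_1\cup\dots\cup S_\mu$ of Seifert surfaces for the $L_i$ that have no triple points and meet only in clasps. A *clasp* is an arc of transverse intersection of two surfaces, with one endpoint on the boundary of each.

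For $\varepsilon\in\{\pm1\}^\mu$ and a cycle $x$ on $S$, let $x^\varepsilon$ be its push-off in the $\varepsilon_i$-normal direction from each $S_i$. The formula
$$
H_S(x,y)=\sum_\varepsilon\prod_{i=1}^\mu(1-\overline\omega_i^{\,\varepsilon_i})\,\operatorname{lk}(x^\varepsilon,y)
$$
defines a Hermitian form on $H_1(S;\mathbb C)$. Let $n_+(S)$ and $n_-(S)$ be the largest dimensions of a positive and of a negative definite subspace, and let $n_0(S)$ be the nullity. Writing $b_k$ for Betti numbers, Cimasoni and Florens define
$$
\sigma_L(\omega)=n_+(S)-n_-(S),\qquad \eta_L(\omega)=n_0(S)+b_0(S)-1 .
$$
For $\mu=1$ these are the Levine–Tristram signature and nullity.

The only result we quote is that this definition makes sense: *every colored link has a connected C-complex, and $\sigma_L(\omega)$ and $\eta_L(\omega)$ depend only on $\omega$ and the isotopy class of $L$* ([Ci], [CF, Theorem 2.1]; see also [DMO]).

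In [CCZ] only connected C-complexes are allowed. The appendix shows that invariance for those alone suffices, so no work is hidden in the term $b_0(S)-1$.

## 3. Proof of the theorem

We use ingredient 1 in the following form, proved in Section 4.

**Clasp move.** *If $L'$ is obtained from $L$ by a mixed crossing change, then up to isotopy they have C-complexes $S$ and $S'=S\cup T$. Here $T$ is a disc that extends one of the surfaces and meets $S$ in two disjoint arcs: its attaching arc and one new clasp.*

Fix $\omega$. Since $b_1=n_++n_-+n_0$, every C-complex $S$ for $L$ satisfies
$$
f_\pm(L):=1+\eta_L(\omega)\mp\sigma_L(\omega)=b_0(S)+b_1(S)-2n_\pm(S). \tag{1}
$$

Up to homotopy, the clasp move attaches an edge to $S$, so $b_0+b_1$ goes up by at most one. Cycles of $S$ keep their push-offs, so definite subspaces stay definite and $n_\pm$ does not go down. Hence
$$f_\pm(L')\le f_\pm(L)+1 .$$
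Reading a shortest splitting sequence forwards and backwards gives
$$
|f_\pm(L_1\sqcup\dots\sqcup L_\mu)-f_\pm(L)|\le\operatorname{sp}(L). \tag{2}
$$

The split link bounds a union $F$ of connected Seifert surfaces $F_i$ lying in disjoint balls. By definition, $H_F$ is the orthogonal sum of the one-variable forms $H_{F_i}$ at $\omega_i$, each multiplied by the positive number $\prod_{j\ne i}(2-\omega_j-\overline\omega_j)$. So every term on the right of (1) is additive, and (2) becomes
$$
\Big|\sum_i f_\pm(L_i)-f_\pm(L)\Big|\le \operatorname{sp}(L),
$$
where $f_\pm(L_i)$ is evaluated at $\omega_i$. Written out, this says
$$
\Big|\Big(\mu-1-\eta_L(\omega)+\sum_i\eta_{L_i}(\omega_i)\Big)\pm\Big(\sigma_L(\omega)-\sum_i\sigma_{L_i}(\omega_i)\Big)\Big|\le\operatorname{sp}(L).
$$
Choose the sign for which the two summands do not have opposite signs. $\blacksquare$

**Remark.** Attaching an edge changes the parity of $b_0+b_1$. So (1) also recovers the observation in [CCZ] that the bound has the same parity as $\operatorname{sp}(L)$.

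## 4. Details of the clasp move

This section justifies the figure in [CCZ]. It uses the standard ways of removing ribbon intersections; compare [Co] and [Ci].

A crossing change between $L_i$ and $L_j$ replaces $L_i$ by its band sum with a meridian of $L_j$. Let $B$ be the thin band and $D$ the small meridian disc, and take any C-complex $S$ for $L$. By isotopy and general position we may assume that:

- $D\cap S$ is a radius of $D$, lying in $S_j$ and missing $B$ and all clasps;
- $B$ leaves $L_i$ as a continuation of $S_i$, away from the clasps;
- elsewhere, $B$ passes transversely through $S$ finitely many times, away from the clasps.

Cut $B$ into an initial part $B_0$ containing all these passages and a final part $B_1$. Put $T=B_1\cup D$, and absorb $B_0$ into $S_i$. This changes $L$ by an isotopy and leaves $L'$ unchanged. The disc $T$ now meets $S$ as required.

It remains to remove the ribbon arcs along which $B_0$ passes through a surface $S_k$.

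*If $k=i$*, cut both sheets along the arc, reglue them compatibly with the orientations, and round the corners. This local operation removes the self-intersection, keeps the boundary, and creates no closed component.

*If $k\neq i$*, choose an embedded path in $S_k$ from $\partial S_k$ to just beyond the midpoint of the ribbon arc. Choose it to cross that arc once and to avoid $D$ and all other intersection arcs. This is possible because the arcs in question are disjoint and each has at most one endpoint on $\partial S_k$, so together they separate no component of $S_k$. Delete a thin neighborhood of the path from $S_k$. The ribbon arc becomes two clasps. The deleted disc misses $T$ and meets $L$ only in an arc of its own boundary, so $L$ and $L'$ change only by isotopy.

After these operations, $S$ and $S\cup T$ are the required C-complexes. $\blacksquare$

## Appendix. Using only connected C-complexes

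The operations of Section 4 preserve connectedness, so (2) can be proved with connected complexes alone. The only disconnected complex we used is $F$. We check directly that the split link has a connected C-complex with the same $b_0+b_1$ and the same $n_\pm$ as $F$.

The complement of $F$ is connected. After an isotopy, we can therefore find $\mu-1$ disjoint balls such that the $k$-th meets $F$ in two half-discs, one in $F_k$ and one in $F_{k+1}$. Choose coordinates in which the ball has radius $3$ and the half-discs are
$$\{y=0,\ x\ge0\}\quad\text{and}\quad\{y=0,\ x\le-1\}.$$
Replace the second by
$$\{y=\rho(x)\sin\theta(z),\ x\le-\cos\theta(z)\}.$$
Here $\rho$ is a cutoff function equal to $0$ for $x\le-2$ and to $1$ for $x\ge-1$. The function $\theta$ is smooth and even, vanishes for $|z|\ge1$, and satisfies $\theta(0)=2\pi$ and $\theta'<0$ on $(0,1)$.

Scaling $\theta$ to zero shows that the link type is unchanged. The two surfaces now meet in two clasps, at the heights where $\theta=\pi$. Thus $b_0$ drops by one and $b_1$ rises by one. The new generator is a loop $\gamma$ in the ball through both clasps.

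All other generators can be kept outside this ball, so they are orthogonal to $\gamma$. The reflection $z\mapsto-z$ preserves both sheets and their normal directions, sends $\gamma$ to $-\gamma$, and reverses the orientation of space. Therefore
$$\operatorname{lk}(\gamma^\varepsilon,\gamma)=-\operatorname{lk}(\gamma^\varepsilon,\gamma)=0\quad\text{for all }\varepsilon .$$
The form has only gained a zero summand, so $n_\pm$ is unchanged. Doing this in every ball gives the required connected C-complex. $\blacksquare$

## References

- **[CCZ]** D. Cimasoni, A. Conway, K. Zacharova, *Splitting numbers and signatures*, Proc. Amer. Math. Soc. 144 (2016).
- **[CF]** D. Cimasoni, V. Florens, *Generalized Seifert surfaces and signatures of colored links*, Trans. Amer. Math. Soc. 360 (2008).
- **[Ci]** D. Cimasoni, *A geometric construction of the Conway potential function*, Comment. Math. Helv. 79 (2004).
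- **[CNT]** A. Conway, M. Nagel, E. Toffoli, *Multivariable signatures, genus bounds, and 0.5-solvable cobordisms*, Michigan Math. J. 69 (2020).
- **[Co]** D. Cooper, *The universal abelian cover of a link*, in Low-dimensional topology (Bangor, 1979), London Math. Soc. Lecture Note Ser. 48 (1982).
- **[DMO]** C. W. Davis, T. Martin, C. Otto, *Moves relating C-complexes: a correction to Cimasoni's "A geometric construction of the Conway potential function"*, Topology Appl. 302 (2021).
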